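\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmm}{Theorem}
\newtheorem*{mydef}{Definition}
\newtheorem*{Sch}{Schanuel's inequality}
\newtheorem*{AxT}{Ax's theorem}
\newtheorem*{Ros}{Rosenlicht's lemma}
\newtheorem*{Hil}{Hilbert's irreducibility theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title[ergodic averages of flows along Hardy field functions]{a converse to the polynomial ergodic theorem for flows sampled along Hardy field functions}
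\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a(x)$ be built from $x$ and real constants by algebraic operations, real powers and logarithms, and let $1<p<\infty$. We prove that the pointwise ergodic theorem in $L^{p}$ holds for flows sampled at the real times $a(n)$ if and only if $a$ is a polynomial. Unless $a$ is a polynomial in logarithms of polynomials, with rational functions as coefficients, these times are in fact strong sweeping out. The proofs use the recent resolution of Schanuel's conjecture. We also show that the classification fails in general Hardy fields: for each non-integer $\alpha>0$, the ergodic theorem does hold along some Hardy field function of the form $x^{\alpha}+O(1/x)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, notation and statement of results}
\subsection{Introduction}
Let $(T^{t})_{t\in\R}$ be a flow, that is, a measurable measure-preserving action of $\R$ on a standard probability space $(X,\mu)$. Given real numbers $a(1),a(2),\ldots$, let
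\begin{equation*}
A_{N}f(y)=\frac{1}{N}\sum_{n\leq N}f\big(T^{a(n)}y\big)
\end{equation*}
be the average of $f$ over the first $N$ of these times. The flow is called aperiodic if $t\mapsto T^{t}y$ is injective for almost every $y$.

\begin{mydef}
The sequence $(a(n))$ is $L^{p}$-good if $A_{N}f$ converges almost everywhere for every flow and every $f\in L^{p}$. It is strong sweeping out if every aperiodic flow has sets $E$ of arbitrarily small measure such that, almost everywhere,
\begin{equation*}
\limsup_{N\to\infty}A_{N}1_{E}=1\quad\text{and}\quad\liminf_{N\to\infty}A_{N}1_{E}=0\,.
\end{equation*}
\end{mydef}

\noindent
Real polynomials are $L^{p}$-good for all $p>1$, by Bourgain's theorem \cite{Bo} in its form for commuting transformations (see \cite{MT}). We are interested in the problem of finding all other explicit functions with this property.

For the integer parts $\lfloor a(n)\rfloor$ of functions from a Hardy field, Boshernitzan, Kolesnik, Quas and Wierdl \cite{BKQW} gave criteria in terms of rates of growth, and good sequences turn out to be plentiful. One of them is $\lfloor n^{3/2}\rfloor$. The times $n^{3/2}$ themselves behave differently. Bergelson, Boshernitzan and Bourgain \cite{BBB} proved that $n^{\alpha}$ is not $L^{\infty}$-good when $\alpha$ is rational but not an integer. Jones and Wierdl \cite{JW} made this quantitative, and Mondal \cite{Mo} showed that these sequences are strong sweeping out. Divergence is also known for lacunary sequences, for sequences tending to zero and for sequences of very slow growth \cite{ABJ,JW}. The closest earlier result to a converse of Bourgain's theorem is due to Boshernitzan and Wierdl.

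\begin{thmm}[\cite{BW}]
Let $a$ be real analytic on $[0,\infty)$. If $(a(un))_{n\geq1}$ is $L^{\infty}$-good for every $u>0$, then $a$ is a polynomial.
\end{thmm}

\noindent
This rests on the fact that a good sequence is linearly dependent over $\Q$, and it gives no information about any single value of $u$. The values of a given function may satisfy many linear relations. For instance, $a(n)=n/\log n$ satisfies $2a(n^{2})=na(n)$, and the numbers $n^{2}\log n$ with $n\leq N$ span a space of dimension $o(N)$. Even the case of a single irrational power is listed as open in \cite[Problem 4.2]{Mo}. We shall prove the converse of Bourgain's theorem for every individual function in a Hardy field that is closed under powers and logarithms.

\subsection{Statement of the main results}
A Hardy field is a field of germs at $+\infty$ of real functions which is closed under differentiation. A non-zero element of such a field has no large zeros. We fix a real closed Hardy field $\cE\supset\R(x)$ of analytic germs which is closed under $\exp$ and under taking logarithms of positive elements (see \cite{Ro2}).

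Let $\cL$ be the smallest real closed subfield of $\cE$ which contains $\R(x)$, and which contains $\log v$ and $v^{\alpha}$, $\alpha\in\R$, together with each of its positive elements $v$. Let $\cR\subset\cL$ be the ring generated by $\R(x)$ and the functions $\log P$, where $P\in\R[x]$ is monic. A germ determines $a(n)$ only for large $n$, and the remaining terms may be chosen arbitrarily.

\begin{thm}\label{T1}
Let $a\in\cL$ and $1<p<\infty$. Then $(a(n))$ is $L^{p}$-good if and only if $a$ is a polynomial. If $a$ is not a polynomial, then for every aperiodic flow there is an $f\in L^{p}$ such that
\begin{equation}\label{eq:1.1}
\limsup_{N\to\infty}A_{N}f=\infty\quad\text{almost everywhere.}
\end{equation}
\end{thm}

\noindent
Outside the ring $\cR$, convergence fails already for indicator functions.

\begin{thm}\label{T2}
If $a\in\cL\setminus\cR$, then $(a(n))$ is strong sweeping out.
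\end{thm}

\noindent
\textbf{Remark.} Each non-zero element of $\cR$ is asymptotic to $cx^{j}(\log x)^{i}$ with integers $j$ and $i\geq0$. Theorem \ref{T2} therefore covers $n/\log n$, $n\log\log n$, $n^{2}\sqrt{\log n}$ and $(n^{\sqrt2}+\log n)^{\pi}$. Theorem \ref{T1} covers in addition $n^{2}(\log n)^{3}$, $n\log(n^{2}+1)$ and $n(n+1)\log(1+1/n)$. Both theorems hold, with the same proofs, for all functions in a regular tower as defined in $\S3$, such as $x^{\log x}$, $\exp\sqrt{\log x}$ and $\exp(x/\log x)$. We do not treat all logarithmico-exponential functions, and we do not settle the case $p=\infty$ inside $\cR$.\\

\noindent
\textbf{Remark.} Theorems \ref{T1} and \ref{T2} depend on Schanuel's conjecture, a proof of which was released in December 2026 together with a Lean formalization \cite{OAI}. We quote this very recent result as a black box. It is applied only to real numbers, and only in Lemma \ref{L4}.\\

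\noindent
Our last result does not use \cite{OAI}. It shows that no criterion in terms of rates of growth can exist for flows.

\begin{thm}\label{T3}
Let $\alpha>0$ be a non-integer. There is a function $a(x)=x^{\alpha}+O(1/x)$, belonging to a Hardy field, such that $(a(n))$ is $L^{p}$-good for every $p>1$.
\end{thm}

\noindent
\textbf{Notation and conventions.} A statement holds for \emph{almost all} $n$ if it holds on a set of positive integers of natural density one. Spans and linear independence are over $\Q$ unless another field is named. Homomorphisms defined on $\R$ are not assumed to be continuous. We write $\T=\R/\Z$, $|\cdot|$ for Haar measure or cardinality, $\|\cdot\|$ for the distance to the nearest integer, and $e(t)=e^{2\pi it}$. The symbol $[i=j]$ is $1$ if $i=j$ and $0$ otherwise. The algebraic closure of $\R(x)$ in $\cE$ is denoted by $\cA$. For a field extension $K/k$, $\Omega_{K/k}$ is the space of K\"ahler differentials and $\Der(K/k)$ is its dual.

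\section{Independent blocks and divergence}
\noindent
We first reduce divergence to a question about translations of tori. Fix a real sequence $(a(n))$. For a homomorphism $\pi:\R\to\T^{d}$, a set $E\subset\T^{d}$ of positive measure and $0<\lambda<1$, put
\begin{equation*}
H_{\lambda}(E,\pi)=\Big\{z\in\T^{d}:\big|\{n\leq N:z+\pi(a(n))\in E\}\big|\geq\lambda N\text{ for some }N\geq1\Big\}\,.
\end{equation*}
Let $\Theta(\lambda)$ be the supremum of $|H_{\lambda}(E,\pi)|/|E|$ over all $d$, $\pi$ and $E$.

\begin{prop}\label{P1}
(I) If $1\leq p<\infty$ and $\sup_{\lambda}\lambda^{p}\Theta(\lambda)=\infty$, then every aperiodic flow has an $f\in L^{p}$ satisfying \eqref{eq:1.1}.\\
(II) If $\Theta(\lambda)=\infty$ for all $\lambda<1$, then $(a(n))$ is strong sweeping out.
\end{prop}

\noindent
This is a form of the principles of Conze \cite{Co} and of del Junco and Rosenblatt \cite{dJR}; compare \cite{ABJ,Mo}. We include the short proof.

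\subsection{Transference and proof of Proposition \ref{P1}}
\begin{lemma}\label{L1}
Suppose that $H=H_{\lambda}(E,\pi)$ has positive measure, and let $u\geq1$. Every aperiodic flow has a set $E^{*}$ with
\begin{equation*}
\mu(E^{*})\leq6u|E|/|H|\quad\text{and}\quad\mu\Big\{\sup_{N}A_{N}1_{E^{*}}<\lambda\Big\}\leq6e^{-u}\,.
\end{equation*}
\end{lemma}
\begin{proof}
Let $m=\lceil u/|H|\rceil$, let $\pi'=(\pi,\ldots,\pi)$ map into $(\T^{d})^{m}$, and let $E'$ be the set of points with at least one component in $E$. Then $|E'|\leq2u|E|/|H|$, and the complement of $H_{\lambda}(E',\pi')$ has measure at most $(1-|H|)^{m}\leq e^{-u}$. For large $N^{*}$, this measure is at most $\frac32e^{-u}$ when only $N\leq N^{*}$ are allowed.

The group generated by $a(1),\ldots,a(N^{*})$ is free abelian of finite rank and acts freely on $X$. By the Rokhlin lemma \cite{KW}, there are a box $\mathcal{B}$ in this group and disjoint sets $T^{g}Y$, $g\in\mathcal{B}$, such that those with $g+a(n)\in\mathcal{B}$ for all $n\leq N^{*}$ have total measure at least $1-\frac12e^{-u}$. Let $E_{z}$ be the union of the sets $T^{g}Y$, $g\in\mathcal{B}$, with $z+\pi'(g)\in E'$. For uniformly random $z$, the mean of $\mu(E_{z})$ is at most $|E'|$, and the mean of $\mu\{\sup_{N}A_{N}1_{E_{z}}<\lambda\}$ is at most $2e^{-u}$. By Markov's inequality, for some $z$ neither quantity exceeds three times its bound.
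\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
For (I), choose $\lambda_{j},E_{j},\pi_{j}$ with $\lambda_{j}^{p}|H_{\lambda_{j}}(E_{j},\pi_{j})|\geq2^{j}|E_{j}|$, and apply Lemma \ref{L1} with $u=j$. The function $f=\sup_{j}j\lambda_{j}^{-1}1_{E_{j}^{*}}$ satisfies $\int f^{p}\leq6\sum j^{p+1}2^{-j}<\infty$. By the Borel--Cantelli lemma $\sup_{N}A_{N}f=\infty$ almost everywhere, which gives \eqref{eq:1.1}.

For (II), the sets $E\subset X$ with
\begin{equation*}
\mu\Big\{\sup_{N\geq j}A_{N}1_{E}>1-1/j\Big\}>1-1/j
\end{equation*}
form an open subset $\mathcal{U}_{j}$ of the measure algebra. The averages $A_{N}1_{E}$ with $N<j$ vanish outside a set of measure at most $j\mu(E)$, so Lemma \ref{L1} shows that $\mathcal{U}_{j}$ contains arbitrarily small sets. It is closed under passing to supersets, and is therefore dense. By Baire's theorem, the sets $E$ such that $E$ and $X\setminus E$ lie in every $\mathcal{U}_{j}$ are dense. Any such set has the required upper and lower limits.
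\end{proof}

\subsection{Two criteria}
\begin{lemma}\label{L2}
Let $0<\lambda<1$ and $0<\gamma<1/2$. Suppose that for every $J\geq1$ and $\eta>0$ there are sets of integers $S_{j}\subset[1,N_{j}]$ with $|S_{j}|\geq\lambda N_{j}$, and homomorphisms $\pi_{j}:\R\to\T$, $1\leq j\leq J$, such that
\begin{equation*}
\|\pi_{j}(a(n))\|\geq\gamma\quad(n\in S_{j})\,,\qquad\|\pi_{j}(a(n))\|\leq\eta\quad(n\in S_{i},\ i\neq j)\,.
\end{equation*}
Then $\Theta(\lambda)=\infty$.
\end{lemma}
\begin{proof}
Let $I$ be an open arc of length $\gamma$, and take $\pi=(\pi_{1},\ldots,\pi_{J})$ and $E=(\T\setminus I)^{J}$. If $z_{j}\in I$ and all other coordinates of $z$ are at distance greater than $\eta$ from $I$, then $z+\pi(a(n))\in E$ for all $n\in S_{j}$. Hence $\Theta(\lambda)\geq J\gamma(1-\gamma-2\eta)^{J-1}(1-\gamma)^{-J}$ for small $\eta$. Let $\eta\to0$ and then $J\to\infty$.
\end{proof}

\begin{mydef}
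The sequence $(a(n))$ is separated if, for every finite-dimensional $\Q$-subspace $V\subset\R$ and almost all $n$, there is a set $B_{n}$ of density one such that
\begin{equation}\label{eq:2.1}
a(n)\notin V+\spn\{a(m):m\in B_{n}\}\,.
\end{equation}
\end{mydef}

\begin{lemma}\label{L3}
(I) Suppose that for every $J$ there are sets $S_{j}\subset[1,N_{j}]$, $1\leq j\leq J$, with $|S_{j}|\geq\beta N_{j}$, such that no $a(n)$ with $n\in S_{j}$ lies in $\spn\{a(m):m\in S_{i},\,i\neq j\}$. Then $\Theta(\lambda)=\infty$ for all $\lambda<\beta$.\\
(II) If $(a(n))$ is separated, then $\Theta(\lambda)=\infty$ for all $\lambda<1$.
\end{lemma}
\begin{proof}
(I) There is a linear map $\phi_{j}:\R\to\Q$ which vanishes on the span in question and sends each $a(n)$, $n\in S_{j}$, to a non-zero integer. By averaging over $\xi\in[0,1]$, we find a $\xi$ with $\|\xi\phi_{j}(a(n))\|\geq\gamma$ for at least $(1-2\gamma)|S_{j}|$ elements of $S_{j}$. Discard the others, and apply Lemma \ref{L2} with $\pi_{j}=\xi\phi_{j}\bmod1$ and small $\gamma$.

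(II) Let $\beta<1$. Given $S_{1},\ldots,S_{j-1}$, let $V$ be spanned by the values of $a$ on these sets. Almost all $n$ satisfy \eqref{eq:2.1} for this $V$ and lie in the sets $B_{m}$ already chosen for $m\in S_{1}\cup\cdots\cup S_{j-1}$. Let $S_{j}$ consist of all such $n\leq N_{j}$, with $N_{j}$ large. These sets satisfy the hypothesis of (I).
\end{proof}

\section{Values of elementary functions at the integers}
\noindent
Let $t_{1},\ldots,t_{r}\in\cE$ and $u_{j}=e^{t_{j}}$. Write $F_{j}$ for the algebraic closure in $\cE$ of $\R(x,t_{1},u_{1},\ldots,t_{j},u_{j})$, so that $F_{0}=\cA$, and put $F=F_{r}$.

\begin{mydef}
We call $t=(t_{1},\ldots,t_{r})$ a tower if the $t_{j}$ are linearly independent modulo $\R$, and for each $j$ either $t_{j}\in F_{j-1}$ (an exponential step) or $u_{j}\in F_{j-1}$ (a logarithmic step). The tower is regular if an $\R$-basis of $\R+\R t_{1}+\cdots+\R t_{r}$ remains linearly independent over $\cA$. A function lies in the tower if it belongs to $F$.
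\end{mydef}

\noindent
The goal of this section is the following statement.

\begin{prop}\label{P2}
Let $t$ be a regular tower, and let $V\subset\R$ be a finite-dimensional $\Q$-subspace. For almost all $m$, the numbers $t_{1}(m),\ldots,t_{r}(m)$ are linearly independent modulo $V$.
\end{prop}

\subsection{Derivations of the real field}
We quote four results. All fields have characteristic zero.

\begin{Sch}[\cite{OAI}]
If $y_{1},\ldots,y_{n}\in\mathbb{C}$ are linearly independent over $\Q$, then $\trdeg_{\Q}\Q(y_{1},\ldots,y_{n},e^{y_{1}},\ldots,e^{y_{n}})\geq n$.
\end{Sch}

\begin{AxT}[{\cite[Theorem 3]{Ax}}]
Let $\Delta$ be a set of derivations of a field $K$, with common kernel $C$. Let $y_{i},z_{i}\in K^{\times}$, $1\leq i\leq n$, satisfy $Dz_{i}=z_{i}Dy_{i}$ for all $D\in\Delta$, and let the $y_{i}$ be linearly independent over $\Q$ modulo $C$. Then $\trdeg_{C}C(y,z)\geq n+\operatorname{rank}(Dy_{i})_{D,i}$.
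\end{AxT}

\begin{Ros}[{\cite[Proposition 4]{Ro1}}]
Let $C$ be algebraically closed in $K$. If $\rho\in C^{r}$, $z_{i}\in K^{\times}$, $y\in K$ and $\sum\rho_{i}\,dz_{i}/z_{i}=dy$ in $\Omega_{K/C}$, then $\rho$ is a $C$-linear combination of vectors $q\in\Z^{r}$ with $\prod z_{i}^{q_{i}}\in C$.
\end{Ros}

\noindent
The cited statement is the case of $\Q$-independent $\rho_{i}$. The form above follows on writing $\rho$ as a combination of integer vectors with $\Q$-independent coefficients.

\begin{Hil}[{\cite[Chapter 9]{La}}]
Let $k\subset\R$ be a finitely generated field, and let $y_{1},\ldots,y_{s}\in\cA$ be algebraic over $k(x)$. For almost all $m$,
\begin{equation*}
[k(y_{1}(m),\ldots,y_{s}(m)):k]=[k(x,y_{1},\ldots,y_{s}):k(x)]\,.
\end{equation*}
\end{Hil}

\noindent
Let $U\subset\R$ be a $\Q$-subspace with a finite basis $(\lambda_{i})$, let $G_{U}$ be the group generated by the numbers $e^{\lambda_{i}}$, and let $k=\Q(U,G_{U})$. We call $(k,U)$ \emph{admissible} if
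\begin{equation}\label{eq:3.1}
\trdeg_{k}k(y_{1},\ldots,y_{n},e^{y_{1}},\ldots,e^{y_{n}})\geq n
\end{equation}
whenever $y_{1},\ldots,y_{n}\in\R$ are linearly independent modulo $U$. We write $\bar{k}$ for the algebraic closure of $k$ in $\R$, and $\Lambda=\log\bar{k}_{>0}$. This is a $\Q$-vector space containing $U$. The \emph{defect} of a derivation $D$ of $\R$ is the $\Q$-linear map $y\mapsto e^{-y}D(e^{y})-Dy$. The next lemma adapts Kirby's treatment of strong extensions \cite{Ki}.

\begin{lemma}\label{L4}
Every finite set of real numbers lies in $U$ for some admissible pair $(k,U)$. For any admissible pair the following hold.\\
(I) The ring $\bar{k}[\Lambda]$ is the polynomial ring over $\bar{k}$ in a basis of any complement of $U$ in $\Lambda$.\\
(II) Every $\Q$-linear map $\omega:\R\to\R$ which vanishes on $U$ is the defect of some $D\in\Der(\R/k)$.
\end{lemma}
\begin{proof}
The integer $\trdeg_{\Q}k-\dim U$ depends only on $U$, and it is non-negative by Schanuel's inequality. A space $U$ which minimizes it among those containing the given set satisfies \eqref{eq:3.1}. Part (I) is \eqref{eq:3.1} for $y_{i}\in\Lambda$.

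For (II), let $y_{1},\ldots,y_{n}$ be linearly independent modulo $U$, let $K=k(y,e^{y})$, and put $N=\trdeg_{k}K=\dim_{K}\Der(K/k)$. Let $\Delta\subset\Der(K/k)$ be the annihilator of the $n$ forms $e^{-y_{i}}de^{y_{i}}-dy_{i}$, and let $C$ be the common kernel of $\Delta$. After a unimodular substitution, we may assume that $y_{1},\ldots,y_{h}\in C$ and that the other $y_{i}$ are linearly independent modulo $C$. Then $e^{y_{1}},\ldots,e^{y_{h}}\in C$, so $\trdeg_{k}C\geq h$ by \eqref{eq:3.1}. An element of $\Delta$ is determined by its values at $y_{h+1},\ldots,y_{n}$, so Ax's theorem gives
\begin{equation*}
N-h\geq\trdeg_{C}K\geq n-h+\dim_{K}\Delta\,.
\end{equation*}
Thus $\dim_{K}\Delta\leq N-n$. The $n$ forms are therefore linearly independent over $K$ in $\Omega_{K/k}$, and hence over $\R$ in $\Omega_{\R/k}$. It follows that a linear functional on $\Omega_{\R/k}$ can be given arbitrary values on the forms attached to a basis of $\R$ modulo $U$. The forms attached to elements of $U$ vanish.
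\end{proof}

\subsection{Towers and their specializations}
Fix a tower. Let $\theta_{j}=u_{j}$ at an exponential step, and $\theta_{j}=t_{j}$ at a logarithmic step. Ax's theorem for $d/dx$ gives $\trdeg_{\R}F_{j}\geq j+1$. Hence $x,\theta_{1},\ldots,\theta_{j}$ is a transcendence basis of $F_{j}$ over $\R$.

\begin{lemma}\label{L5}
Every $a\in\cL$ lies in a regular tower.
\end{lemma}
\begin{proof}
We follow the construction of $a$, starting from the empty tower. Let $v\in F$ be positive and let $\alpha\in\R$. If $\log v\notin\R+\spn\{t_{i}\}$, append it as a logarithmic step. If after this $\alpha\log v\notin\R+\spn\{t_{i}\}$, append it as an exponential step. In all cases $\log v$ and $v^{\alpha}$ now lie in the tower. In a tower built in this way, every $t_{j}$ is a real linear combination of $1$ and the $\theta_{i}$ from the logarithmic steps. These are linearly independent over $\cA$.
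\end{proof}

For $c\in\Q^{r}$ there is a unique $\delta_{c}\in\Der(F/\cA)$ with
\begin{equation}\label{eq:3.2}
\delta_{c}u_{j}/u_{j}-\delta_{c}t_{j}=c_{j}\qquad(1\leq j\leq r)\,,
\end{equation}
since these equations prescribe $\delta_{c}\theta_{1},\ldots,\delta_{c}\theta_{r}$ in turn. It is linear in $c$ and preserves each $F_{j}$, and its restriction to $F_{j}$ depends only on $c_{1},\ldots,c_{j}$. A commutator of two such derivations satisfies \eqref{eq:3.2} with $c=0$, so they commute. Let $\delta_{1},\ldots,\delta_{r}$ correspond to the standard basis vectors, and let $\delta^{I}$ denote their monomials. As $\delta_{j}$ kills $F_{j-1}$ but not $\theta_{j}$, the $\delta_{j}$ form a basis of $\Der(F/\cA)$, and their common kernel is $\cA$.

\begin{lemma}\label{L6}
Let $a\in F$. There are a finite set $\Sigma\subset\R$ and a number $x_{0}$ with the following property. For each subfield $k\supset\Sigma$ of $\R$ there is a $k$-algebra $R\subset F$ of functions analytic on $[x_{0},\infty)$, which contains $x$, $a$ and all $t_{j},u_{j}^{\pm1}$, is algebraic over $k(x,\theta_{1},\ldots,\theta_{r})$, and is stable under all $\delta_{c}$. If $D\in\Der(\R/k)$ has a $\Q$-valued defect $\omega$, then for all $f\in R$ and all integers $m\geq x_{0}$,
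\begin{equation}\label{eq:3.3}
D\big(f(m)\big)=(\delta_{c}f)(m)\,,\qquad\text{where }c_{j}=\omega\big(t_{j}(m)\big)\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $y$ run over $a$ and all $t_{i},u_{i}$. Take the least $j$ with $y\in F_{j}$, and a non-zero real polynomial $P_{y}(X,X_{1},\ldots,X_{j},Y)$ of least degree in $Y$ which vanishes at $(x,\theta_{1},\ldots,\theta_{j},y)$. Let $y^{\flat}\neq0$ be the value of $\partial P_{y}/\partial Y$ at this point. Let $\Sigma$ consist of the coefficients of the $P_{y}$, and let $R$ be generated by $x$ and all $y$, $1/y^{\flat}$ and $1/u_{i}$. Choose $x_{0}$ so that these generators are analytic on $[x_{0},\infty)$. Evaluation at $m\geq x_{0}$ is then a homomorphism on $R$.

The equations \eqref{eq:3.2}, together with
\begin{equation*}
y^{\flat}\,\delta_{c}y=-\sum_{i\leq j}\frac{\partial P_{y}}{\partial X_{i}}(x,\theta_{1},\ldots,\theta_{j},y)\,\delta_{c}\theta_{i}\,,
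\end{equation*}
show by induction on $j$ that $\delta_{c}\theta_{j}\in R$ and that $\delta_{c}y\in R$ for $y\in F_{j}$. The numbers $D(\theta_{j}(m))$ and $D(y(m))$ obey the same recursion evaluated at $m$. So \eqref{eq:3.3} holds for the generators, and hence on $R$.
\end{proof}

For $q\in\Z^{r}$ write $u^{q}=e^{q\cdot t}$, and let
\begin{equation*}
Q=\{q\in\Z^{r}:u^{q}\in\cA\}\,.
\end{equation*}
The group $\Z^{r}/Q$ is torsion-free. Fix a basis $q^{(1)},\ldots,q^{(s)}$ of $Q$, and put $L_{i}=q^{(i)}\cdot t$ and $w_{i}=e^{L_{i}}\in\cA$. By \eqref{eq:3.2},
\begin{equation}\label{eq:3.4}
\delta_{c}L_{i}=-q^{(i)}\cdot c\,.
\end{equation}

\begin{lemma}\label{L7}
Let the tower be regular. For all large $m$, the following hold for every $q\in\Z^{r}$.\\
(I) If $\delta^{I}(q\cdot t)$ vanishes at $m$ for all $I\neq0$, then $q=0$.\\
(II) If $\delta^{I}(u^{q})$ vanishes at $m$ for all $I\neq0$, then $q\in Q$.
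\end{lemma}
\begin{proof}
Put $g_{li}=\delta_{l}t_{i}$ in case (I), and $g_{li}=\delta_{l}u_{i}/u_{i}$ in case (II). Let $\mathsf{M}$ be the infinite matrix over $R$ with rows $(\delta^{I}g_{l1},\ldots,\delta^{I}g_{lr})$, for all $I$ and $l$. In both cases the hypothesis gives $\mathsf{M}(m)q=0$; in case (II) this uses the Leibniz rule.

The kernel of $\mathsf{M}$ in $F^{r}$ is stable under each $\delta_{l}$. Its reduced echelon basis is therefore killed by each $\delta_{l}$, and so consists of vectors $\rho\in\cA^{r}$. In case (I) such a vector satisfies $\rho\cdot t\in\cA$, and regularity shows that the kernel is spanned by the real vectors $\rho$ with $\rho\cdot t\in\R$. In case (II) it satisfies $\sum\rho_{i}\,du_{i}/u_{i}=0$ in $\Omega_{F/\cA}$, and Rosenlicht's lemma shows that the kernel is spanned by $Q$.

These real vectors lie in the kernel of $\mathsf{M}(m)$. A non-zero minor of $\mathsf{M}$ of maximal size has no large zeros, so for large $m$ they span that kernel. Thus $q\cdot t\in\R$ in case (I), which forces $q=0$, and $q\in\R Q\cap\Z^{r}=Q$ in case (II).
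\end{proof}

\noindent
The next lemma follows N\'eron's specialization argument (see \cite[Chapter 9]{La}).

\begin{lemma}\label{L8}
Let $G\subset\R_{>0}$ be a finitely generated group. For almost all $m$, no non-zero $q\in Q$ satisfies $u^{q}(m)\in G$.
\end{lemma}
\begin{proof}
Choose a finitely generated field $k\supset G$ such that $K=k(x,w_{1},\ldots,w_{s})$ is finite over $k(x)$. Let $G'$ consist of the positive elements of $K$ having a positive power in the group generated by $G$ and the $w_{i}$. Modulo roots of unity, the multiplicative group of a finitely generated field is free abelian, so $G'$ is free of finite rank. Let $g$ run over representatives of the finitely many non-trivial classes of $G'$ modulo squares. Then $\sqrt{g}\notin K$. Hilbert's theorem, applied to $K$ and to each $K(\sqrt{g})$, shows that for almost all $m$ no $g(m)$ is a square in $K_{m}=k(w_{1}(m),\ldots,w_{s}(m))$.

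For such $m$, if large, evaluation maps $G'$ homomorphically to the positive elements of $K_{m}$. These form a torsion-free group, so a non-trivial kernel would contain a non-square $gh^{2}$ of $G'$. Then $g(m)=h(m)^{-2}$, a contradiction. So evaluation is injective on $G'$. The lemma follows, as $u^{q}$ is non-constant for $q\neq0$.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}
\begin{proof}
Take $\Sigma$ from Lemma \ref{L6}, and an admissible pair $(k,U)$ with $U\supset V\cup\Sigma$. Let $m$ be large and satisfy the conclusion of Lemma \ref{L8} for $G=G_{U}$. We show by induction on $j$ that $t_{1}(m),\ldots,t_{j}(m)$ are linearly independent modulo $U$.

If this first fails at $j$, there is a non-zero $q\in\Z^{r}$, supported on $[1,j]$, with $u^{q}(m)\in G_{U}$. Let $f=q\cdot t$ if step $j$ is exponential, and $f=u^{q}$ if it is logarithmic. Then $f\in R\cap F_{j-1}$ and $f(m)\in k$. By the induction hypothesis and Lemma \ref{L4}, for each $l<j$ there is a $D_{l}\in\Der(\R/k)$ whose defect is $\Q$-valued and equals $[i=l]$ at $t_{i}(m)$, $i<j$. By \eqref{eq:3.3}, $D_{l}(g(m))=(\delta_{l}g)(m)$ for all $g\in R\cap F_{j-1}$. Since the $D_{l}$ kill $f(m)$, and the $\delta_{l}$ with $l\geq j$ kill $F_{j-1}$, we obtain $(\delta^{I}f)(m)=0$ for all $I\neq0$. At an exponential step this contradicts Lemma \ref{L7}(I). At a logarithmic step Lemma \ref{L7}(II) gives $q\in Q$, contrary to the choice of $m$.
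\end{proof}

\section{Separation}
\noindent
We keep the notation of $\S3$, and write $L=(L_{1},\ldots,L_{s})$. In this section we prove the following.

\begin{prop}\label{P3}
If $a$ lies in a regular tower and $a\notin\cR$, then $(a(n))$ is separated.
\end{prop}

\noindent
A linear relation for $a(n)$ may have any number of terms. We shall remove them one at a time by derivations, in the way that difference operators are used to prove the Darmois--Skitovich theorem. This leaves the information that all high derivatives of $a$ vanish at $n$, and we first determine when that can happen.

\subsection{Values killed by all high derivatives}
\begin{lemma}\label{L9}
Let $a$ lie in a regular tower, and let $(k,U)$ be admissible with $k\supset\Sigma$. Suppose that there are infinitely many $n$ such that $t_{1}(n),\ldots,t_{r}(n)$ are linearly independent modulo $U$ and, for some $J=J(n)$, $(\delta^{I}a)(n)=0$ whenever $|I|=J$. Then $a\in\cA[L]$.
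\end{lemma}
\begin{proof}
Choose a basis $b_{1},\ldots,b_{r}$ of $\Q^{r}$ with $q^{(i)}\cdot b_{j}=-[i=j]$, and put $\partial_{j}=\delta_{b_{j}}$. By \eqref{eq:3.4}, $\partial_{j}L_{i}=[i=j]$ for $i\leq s$ and $j\leq r$.

Fix a large $n$ as in the statement, and let $K$ be the field generated by the numbers $f(n)$, $f\in R$. By Lemma \ref{L4} and \eqref{eq:3.3}, each $\delta_{c}$ induces a derivation $f(n)\mapsto(\delta_{c}f)(n)$ of $K/k$, which we denote by the same symbol. We have $\trdeg_{k}K\leq r$. So by \eqref{eq:3.2} the $\delta_{l}$ form a basis of $\Der(K/k)$, dual to the forms
\begin{equation*}
\eta_{l}=du_{l}(n)/u_{l}(n)-dt_{l}(n)\,.
\end{equation*}
Their common kernel is the algebraic closure $C$ of $k$ in $K$. Call $y\in K$ \emph{nilpotent} if $\delta^{I}y=0$ for all large $|I|$. These elements form a ring which contains $a(n)$ and the $L_{i}(n)$.

We claim that every nilpotent $y$ lies in $C[L(n)]$. By Taylor's formula,
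\begin{equation}\label{eq:4.1}
y=\sum_{I}y_{I}\frac{L(n)^{I}}{I!}\,,\qquad y_{I}=\sum_{I'}\frac{(-L(n))^{I'}}{I'!}\,\partial^{I+I'}y\,,
\end{equation}
where the multi-indices refer to $\partial_{1},\ldots,\partial_{s}$ and the sums are finite. Each $y_{I}$ is nilpotent and is killed by $\partial_{1},\ldots,\partial_{s}$. Suppose that $y_{I}\notin C$, and let $z$ be a derivative $\delta^{I''}y_{I}$ of highest order which is not in $C$. Then $\rho_{l}=\delta_{l}z\in C$ for all $l$, and $dz=\sum\rho_{l}\eta_{l}$. Hence
\begin{equation*}
\sum_{l}\rho_{l}\frac{du_{l}(n)}{u_{l}(n)}=d\Big(z+\sum_{l}\rho_{l}t_{l}(n)\Big)\,.
\end{equation*}
By Rosenlicht's lemma, $\rho$ is a combination of integer vectors $q$ with $u^{q}(n)\in C$. These lie in $Q$ by Lemma \ref{L7}(II). Therefore $\partial_{j}z=\rho\cdot b_{j}=0$ for $j>s$. Also $\partial_{j}z=0$ for $j\leq s$, because the derivations commute. So $z\in C$, and this contradiction proves the claim.

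Thus $a(n)=p_{n}(L(n))$ for a polynomial $p_{n}$ over $C$. For $j>s$ the germ $\partial_{j}a$ then vanishes at infinitely many $n$, so it is zero. The $\partial_{j}$ with $j>s$ span the derivations of the fraction field of $R$ over $k(x,L)$. Hence $P(x,L,a)=0$ for some non-zero polynomial $P$ over $k$, of total degree $d$, say. For large $n$ the polynomial $P(n,\cdot,\cdot)$ is non-zero. The $L_{i}(n)$ are algebraically independent over $C$, since $\partial_{j}L_{i}(n)=[i=j]$. So $P(n,X,p_{n}(X))=0$ identically, and comparing degrees gives $\deg p_{n}\leq d$. Consequently each germ $\partial^{I}a$ with $|I|>d$ vanishes at infinitely many $n$, and is zero. Formula \eqref{eq:4.1}, now applied in $F$, writes $a$ as a polynomial in $L$ whose coefficients are killed by $\partial_{1},\ldots,\partial_{r}$. These coefficients lie in $\cA$.
\end{proof}

\subsection{Proof of Proposition \ref{P3}}
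\begin{proof}
Let $V$ be given, and take an admissible pair $(k,U)$ with $U\supset V\cup\Sigma$.\\
\textbf{Case 1.} $a\notin\cA[L]$. By Proposition \ref{P2}, for almost all $n$ the $t_{j}(n)$ are linearly independent modulo $U$. For such an $n\geq x_{0}$, let $B_{n}$ be the set of $m\geq x_{0}$ for which the $t_{j}(m)$ are linearly independent modulo $U+\spn\{t_{1}(n),\ldots,t_{r}(n)\}$. This set has density one, again by Proposition \ref{P2}. Suppose that \eqref{eq:2.1} fails, so that
\begin{equation}\label{eq:4.2}
a(n)=v+\sum_{i=1}^{J}\beta_{i}\,a(m_{i})\,,\qquad v\in V,\ \beta_{i}\in\Q,\ m_{i}\in B_{n},\ J\geq1\,.
\end{equation}
Let $l_{1},\ldots,l_{J}\in\{1,\ldots,r\}$. By Lemma \ref{L4}, there is a $D_{i}\in\Der(\R/k)$ whose defect is $\Q$-valued, vanishes at every $t_{j}(m_{i})$, and equals $[j=l_{i}]$ at $t_{j}(n)$. By \eqref{eq:3.3}, for each $m\geq x_{0}$ all of these derivations preserve the ring of values of $R$ at $m$, and $D_{i}$ kills this ring when $m=m_{i}$. So $D_{1}\cdots D_{J}$ kills the right side of \eqref{eq:4.2}, while it sends the left side to $(\delta_{l_{1}}\cdots\delta_{l_{J}}a)(n)$. Hence $(\delta^{I}a)(n)=0$ for $|I|=J$. By Lemma \ref{L9}, this happens for only finitely many of our $n$.\\
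\textbf{Case 2.} $a=\sum_{I}c_{I}L^{I}$ with $c_{I}\in\cA$. For $c\in\cA$ with minimal polynomial $Y^{d}+p_{1}Y^{d-1}+\cdots+p_{d}$ over $\R(x)$, put $c^{\sharp}=-p_{1}/d$. If this is the minimal polynomial of $w_{i}$, put $L_{i}^{\sharp}=d^{-1}\log|p_{d}|$. Then $a^{\sharp}=\sum_{I}c_{I}^{\sharp}(L^{\sharp})^{I}$ belongs to $\cR$, so $a^{\sharp}(n)\neq a(n)$ for large $n$. We may assume that the minimal polynomials of all $c_{I}$ and $w_{i}$ are defined over $k(x)$. Then $a(m)\in\bar{k}[\Lambda]$, and $a^{\sharp}(m)$ lies in the ring $\mathcal{S}=k[\log k_{>0}]$, for all large $m$.

Let $k'\subset\bar{k}$ be a finite extension of $k$. The normalized trace and norm
\begin{equation*}
\tau(y)=\frac{\operatorname{Tr}_{k'(y)/k'}y}{[k'(y):k']}\,,\qquad\nu(\log y)=\frac{\log|N_{k'(y)/k'}y|}{[k'(y):k']}
\end{equation*}
define a $k'$-linear map $\tau$ on $\bar{k}$ and a $\Q$-linear map $\nu$ on $\Lambda$. They fix $k'$ and $\log k'_{>0}$ pointwise, and in particular $\nu$ fixes $U$. By Lemma \ref{L4}(I), there is a $k$-linear map $\Pi_{k'}$ on $\bar{k}[\Lambda]$ with
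\begin{equation*}
\Pi_{k'}(y\lambda_{1}\cdots\lambda_{j})=\tau(y)\,\nu(\lambda_{1})\cdots\nu(\lambda_{j})\qquad(y\in\bar{k},\ \lambda_{i}\in\Lambda)\,.
\end{equation*}
By Hilbert's theorem, for almost all $m$ the minimal polynomials of the $c_{I}$ and $w_{i}$ specialize to those of $c_{I}(m)$ and $w_{i}(m)$ over $k'$. Hence
\begin{equation}\label{eq:4.3}
\Pi_{k'}\big(a(m)\big)=a^{\sharp}(m)\in\mathcal{S}\qquad\text{for almost all }m\,.
\end{equation}
The map $\Pi_{k}$ fixes $\mathcal{S}$ pointwise, so \eqref{eq:4.3} with $k'=k$ shows that $a(n)\notin\mathcal{S}$ for almost all $n$. For such an $n$, let $k'$ contain all $c_{I}(n)$ and $w_{i}(n)$, and let $B_{n}$ be the set on which \eqref{eq:4.3} holds. Then $\Pi_{k'}$ fixes $a(n)$, and maps $V+\spn\{a(m):m\in B_{n}\}$ into $\mathcal{S}$. This proves \eqref{eq:2.1}.
\end{proof}

\section{Polynomials in logarithms}
\noindent
Functions in $\cR$ need not be separated, and they require different arguments.

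\begin{prop}\label{P4}
If $a\in\cR\setminus\R[x]$, then $\sup_{\lambda}\lambda^{p}\Theta(\lambda)=\infty$ for every $p<\infty$.
\end{prop}

\subsection{Small perturbations of rational polynomials}
The following lemma is a variant of the known divergence for sequences tending to zero \cite{ABJ}.

\begin{lemma}\label{L10}
Let $\Phi:\R\to\R$ be additive. Suppose that $\Phi(a(n))=P(n)+\epsilon(n)$ on an infinite arithmetic progression $\cP$, where $P\in\Q[x]$ and $\epsilon(n)\sim cn^{-l}(\log n)^{i}$, with $c\neq0$ and integers $l\geq1$, $i\geq0$. Then $\Theta(\lambda)=\infty$ for some $\lambda>0$.
\end{lemma}
\begin{proof}
Put $\gamma=2^{-l-4}$. For a large integer $h_{j}$ with $h_{j}P\in\Z[x]$, let $N_{j}$ be the largest integer with $h_{j}|c|N_{j}^{-l}(\log N_{j})^{i}\geq2\gamma$, and let $S_{j}=\cP\cap(N_{j}/2,N_{j}]$. Then $\gamma\leq h_{j}|\epsilon(n)|\leq1/4$ on $S_{j}$. By Dirichlet's approximation theorem, we can choose the $h_{j}$ successively so that $h_{j}\geq h_{j-1}/\eta$ and $\|h_{j}\epsilon(n)\|\leq\eta$ on $S_{1}\cup\cdots\cup S_{j-1}$. The first condition gives $h_{j}|\epsilon(n)|\leq\eta$ on all later sets. Now apply Lemma \ref{L2} with $\pi_{j}=h_{j}\Phi\bmod1$.
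\end{proof}

\subsection{Reduction to a number field}
Write $a=A(\log P_{1},\ldots,\log P_{s})$, where the $P_{i}\in\R[x]$ are distinct, monic and irreducible, and $A\in\R(x)[X_{1},\ldots,X_{s}]$. Write the non-zero coefficients of $A$ as fractions in lowest terms, and choose an admissible pair $(k,U)$ such that all polynomials occurring here are defined over $k$. Consider the following elements of $k^{\times}$: the non-zero coefficients of these polynomials, the resultant of the numerator and denominator of each fraction, the discriminant of $P_{1}\cdots P_{s}$, and generators of $G_{U}$.

By the Nullstellensatz, the $\Q$-algebra generated by these elements and their inverses has a homomorphism $\sigma$ to a number field $k_{0}$. We enlarge $k_{0}$ so that $\sigma(P_{1}\cdots P_{s})$ splits; its roots $\zeta$ are simple. The map $\sigma$ extends to the localization $\cO\subset k$ at its kernel. For large $n$, the coefficients of $A$ take values in $\cO$, and $P_{i}(n)\in\cO^{\times}$. A linear map $\varphi:k_{0}\to\Q$ extends to a map $k_{0}(x)=k_{0}\otimes\Q(x)\to\Q(x)$, compatibly with evaluation at large integers.

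Choose an integer $M\geq1$ such that each $M\zeta$ is integral, and such that the elements of $\sigma(G_{U})$ and the differences of distinct roots are $M$-units, that is, units at all primes not dividing $M$. For each $\zeta$, choose an unramified prime of $k_{0}$ of degree one which does not divide $M$, with valuation $v_{\zeta}$. We take these primes above distinct rational primes. By the Chinese remainder theorem there is an arithmetic progression $\cP$ of large integers, of modulus $\varrho$, say, on which
\begin{equation}\label{eq:5.1}
v_{\zeta}(n-\zeta')=[\zeta=\zeta']\,.
\end{equation}

\begin{lemma}\label{L11}
Suppose that $A$ has positive degree. There are a non-empty set $Z$ of roots, and non-zero $r_{\zeta}\in\Q(x)$ for $\zeta\in Z$, whose polynomial parts $r_{\zeta}^{*}$ lie in $\Z[x]$, with the following property. For every homomorphism $\psi:k_{0}^{\times}\to\R$ which vanishes on the $M$-units, there is an additive map $\Phi_{\psi}:\R\to\R$ with
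\begin{equation}\label{eq:5.2}
\Phi_{\psi}\big(a(n)\big)=\sum_{\zeta\in Z}r_{\zeta}(n)\,\psi(n-\zeta)\qquad(n\in\cP)\,.
\end{equation}
\end{lemma}
\begin{proof}
The map $\log y\mapsto\psi(\sigma y)$, defined for positive $y\in\cO^{\times}$, extends to a linear map $\omega_{\psi}:\R\to\R$, which vanishes on $U$. A derivation over $k$ with defect $-\omega_{\psi}$ sends $\log y$ to $\psi(\sigma y)$ for these $y$. If $\psi=v_{\zeta}$ and $\zeta$ is a root of $\sigma P_{i}$, then by \eqref{eq:5.1} this derivation sends $\log P_{j}(n)$ to $[i=j]$ for $n\in\cP$. It therefore acts as $\partial/\partial X_{i}$. A suitable product $\mathcal{D}$ of $\deg A-1$ such derivations gives
\begin{equation*}
\mathcal{D}\big(a(n)\big)=c_{0}(n)+\sum_{i=1}^{s}c_{i}(n)\log P_{i}(n)\qquad(n\in\cP)\,,
\end{equation*}
where the $c_{i}$ are integer multiples of coefficients of $A$, and $c_{1},\ldots,c_{s}$ are not all zero.

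Choose a linear map $\varphi:k_{0}\to\Q$ such that $\varphi\sigma c_{1},\ldots,\varphi\sigma c_{s}$ are not all zero and have polynomial parts in $\Z[x]$. Put $r_{\zeta}=\varphi\sigma c_{i}$ for each root $\zeta$ of $\sigma P_{i}$, and let $Z=\{\zeta:r_{\zeta}\neq0\}$. By Lemma \ref{L4}(I), the $k$-span of $1$ and $\Lambda$, taken modulo $k$, is isomorphic to $k\otimes_{\Q}(\Lambda/U)$. So there is a linear map $\R\to\R$ which kills $k$ and sends $c\lambda$ to $\varphi(\sigma c)\,\omega_{\psi}(\lambda)$ for $c\in\cO$, $\lambda\in\Lambda$. Its composition with $\mathcal{D}$ is the required $\Phi_{\psi}$.
\end{proof}

\subsection{Proof of Proposition \ref{P4}}
\begin{proof}
If $A$ has degree zero, then $a$ is a rational function with a finite pole, and so is $\sigma a$. Hence $\varphi\sigma a\in\Q(x)\setminus\Q[x]$ for some $\varphi$, and Lemma \ref{L10} applies to a linear extension of $\varphi\sigma$ from $\cO$ to $\R$.

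Otherwise we use Lemma \ref{L11}. Put $\kappa=\sum_{\zeta\in Z}r_{\zeta}$, with polynomial part $\kappa^{*}$. Homomorphisms $\Q^{\times}\to\R$ will be extended to $k_{0}^{\times}$ by composing with the norm and dividing by $[k_{0}:\Q]$. The letter $\ell$ denotes a rational prime.\\
\textbf{Case 1.} Some $\zeta_{0}\in Z$ is irrational. We use Chebyshev's argument on large prime factors of polynomial values. Let $P\in\Z[x]$ be the minimal polynomial of $\zeta_{0}$, of degree $g\geq2$. Fix $J$, put $N_{j}=2^{j}N$ for $1\leq j\leq J$, and let $N\to\infty$. If $\cP_{j}=\cP\cap(N_{j}/2,N_{j}]$, then
\begin{equation*}
\sum_{n\in\cP_{j}}\log|P(n)|=(g+o(1))\,|\cP_{j}|\log N\,.
\end{equation*}
The number $\varpi(\ell^{i})$ of roots of $P$ modulo $\ell^{i}$ is bounded. By the prime ideal theorem, the primes $\ell\leq N_{J}$ therefore contribute
\begin{equation*}
|\cP_{j}|\sum_{\ell\leq N_{J}}\frac{\varpi(\ell)\log\ell}{\ell}+O\Big(N_{J}+\sum_{\ell\leq N_{J}}\log N_{J}\Big)=(1+o(1))\,|\cP_{j}|\log N
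\end{equation*}
to this sum. It follows that $P(n)$ has a prime factor $\ell>N_{J}$ for at least $(1-1/g-o(1))|\cP_{j}|\geq N_{j}/(5\varrho)$ elements $n$ of $\cP_{j}$. For each such $n$, let $\psi$ be a valuation of $k_{0}$ above $\ell$ with $\psi(n-\zeta_{0})>0$, and write $\Phi_{n}=\Phi_{\psi}$. Since $\ell\nmid M$, \eqref{eq:5.2} gives $\Phi_{n}(a(n))\neq0$. Since $\ell>N_{J}$, there are at most $|Z|$ integers $m\in\cP\cap[1,N_{J}]$ with $\Phi_{n}(a(m))\neq0$.

Form a graph on the selected integers from all the $\cP_{j}$, by joining $n$ to $m\neq n$ when $\Phi_{n}(a(m))\neq0$. Every subgraph has average degree less than $2|Z|$, so the graph has a proper colouring with $2|Z|$ colours. The values of $a$ on a colour class are linearly independent. Some colour is the most frequent one in at least $J/(2|Z|)$ of the sets $\cP_{j}$. As $J$ is arbitrary, Lemma \ref{L3}(I) applies with $\beta=1/(10\varrho|Z|)$.\\
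\textbf{Case 2.} $Z\subset\Q$ and $\kappa^{*}=0$. Let $\psi_{0}(\ell)=\log\ell$ for $\ell\nmid M$, and $\psi_{0}(\ell)=0$ for $\ell\mid M$. On a suitable subprogression of $\cP$, the valuations of the numbers $n-\zeta$ at the primes dividing $M$ are constant. There $\psi_{0}(n-\zeta)=\log(n-\zeta)+\beta_{\zeta}$ with constants $\beta_{\zeta}$. Taking $\psi=\psi_{0}-\sum_{\zeta\in Z}\beta_{\zeta}v_{\zeta}$, we obtain from \eqref{eq:5.1} and \eqref{eq:5.2} that
\begin{equation*}
\Phi_{\psi}\big(a(n)\big)=\sum_{\zeta\in Z}r_{\zeta}(n)\log(n-\zeta)=\kappa(n)\log n+\sum_{\zeta\in Z}r_{\zeta}(n)\log(1-\zeta/n)
\end{equation*}
on this subprogression. Here $\kappa(n)=O(1/n)$, and the last sum is a convergent Laurent series in $1/n$ with rational coefficients. The function $\sum r_{\zeta}(x)\log(x-\zeta)$ has non-trivial monodromy, so it is not a polynomial. Lemma \ref{L10} therefore applies.\\
\textbf{Case 3.} $Z\subset\Q$ and $\kappa^{*}\neq0$. Here we make $a(n)$ imitate a slowly growing sequence, of the kind treated in \cite{JW}, on one residue class. Fix $n_{0}\in\cP$ with $\kappa^{*}(n_{0})\neq0$, and an integer $d>p$. Let $q$ be a large multiple of $\varrho$, and let $W$ be large in terms of $q$. The constants implied by $O$ and $\ll$ below are independent of $q$ and $W$. Define integer-valued homomorphisms on $\Q^{\times}$ by
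\begin{equation*}
\psi_{j}(\ell)=\big\lfloor q^{j}W^{-1}\log\ell\big\rfloor\qquad(1\leq j\leq d)\,.
\end{equation*}
They vanish at the primes dividing $qM$. For $\xi\in[1,2]$, let $N=\lfloor e^{\xi W}\rfloor$, and let $S$ be the set of $n\in(N/2,N]$ with $n\equiv n_{0}\bmod q$. For $n\in S$ and $\zeta\in Z$ we have
\begin{equation*}
0\leq q^{j}W^{-1}\log\big(M(n-\zeta)\big)-\psi_{j}(n-\zeta)\leq\sum_{\ell^{i}\mid M(n-\zeta)}\min\big\{1,q^{d}W^{-1}\log\ell\big\}\,.
\end{equation*}
Average the right side over $S$. The primes dividing $qM$ contribute $o(1)$ as $W\to\infty$. By Mertens' estimates, the other primes contribute
\begin{equation*}
\ll\sum_{\ell^{i}\leq2MN}\min\big\{1,q^{d}W^{-1}\log\ell\big\}\Big(\frac{1}{\ell^{i}}+\frac{q}{N}\Big)\ll\log q\,.
\end{equation*}
So for at least half of the $n\in S$ we have $\psi_{j}(n-\zeta)=q^{j}\xi+O(\log q)$ for all $j$ and $\zeta$. Moreover $r_{\zeta}(n)=r_{\zeta}^{*}(n)+O(1/n)$ and $r_{\zeta}^{*}(n)\equiv r_{\zeta}^{*}(n_{0})\bmod q$. With $\pi_{j}=q^{-1}\Phi_{\psi_{j}}\bmod1$, these $n$ therefore satisfy
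\begin{equation}\label{eq:5.3}
\pi_{j}\big(a(n)\big)\equiv q^{j-1}\kappa^{*}(n_{0})\,\xi+O\big(q^{-1}\log q\big)\pmod1\qquad(1\leq j\leq d)\,.
\end{equation}
The map $\pi=(\pi_{1},\ldots,\pi_{d})$ does not depend on $\xi$. As $\xi$ runs over $[1,2]$, the number $\kappa^{*}(n_{0})\xi$ takes every value modulo $1$. By prescribing its first $d$ digits in base $q$, we can place the main term of \eqref{eq:5.3} within $1/q$ of any point of $\T^{d}$, in each coordinate. Hence $H_{\lambda}(E,\pi)=\T^{d}$ for $\lambda=1/(5q)$ and a cube $E$ of side $O(q^{-1}\log q)$. Thus $\lambda^{p}\Theta(\lambda)\gg q^{d-p}(\log q)^{-d}$, which is unbounded.
\end{proof}

\section{Exponential sums with rounded phases}
\noindent
We now prepare the example for Theorem \ref{T3}. Fix a non-integer $\alpha>0$, and let
\begin{equation*}
g(x)=x^{\alpha}+1/\Gamma(1/x)\,.
\end{equation*}
The second term is an entire function of $1/x$ which vanishes at $x=\infty$. We round $g$ to a grid whose mesh shrinks slightly faster than every power of $x$, and treat the rounding as one treats integer parts in \cite{BKQW}.

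\begin{prop}\label{P5}
There is a non-decreasing sequence of positive integers $B_{j}\to\infty$ with the following property. Put $M_{j}=2^{jB_{j}}$ and $g_{j}(x)=\lfloor M_{j}g(x)\rfloor/M_{j}$. Then, uniformly for $t\in\R$ and for intervals $I=[n_{1},n_{2})\subset[2^{j},2^{j+1})$ with integer endpoints,
\begin{equation}\label{eq:6.1}
\sum_{n\in I}e\big(tg_{j}(n)\big)-\int_{I}e\big(tg_{j}(x)\big)\,dx\ll2^{j-\sqrt{j}}\,.
\end{equation}
\end{prop}
\begin{proof}
Let $N=2^{j}$, and let $\Delta_{I}(t)$ be the left side of \eqref{eq:6.1} with $g$ in place of $g_{j}$. Fix $B$, let $|t|\leq N^{B}$, and put $Y=|t|N^{\alpha}$. For each fixed $i\geq1$ and large $j$ we have $|tg^{(i)}|\asymp YN^{-i}$ on $[N,2N]$. If $Y\leq N^{1/2}$, then $\Delta_{I}(t)\ll Y$. Otherwise the integral is $O(N/Y)$, and van der Corput's estimate \cite[Theorem 2.9]{GK} bounds the sum by
\begin{equation*}
O_{i}\Big(N\big(YN^{-i}\big)^{1/(2^{i}-2)}+N/Y\Big)
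\end{equation*}
for any $i\geq2$. Taking $i>B+\alpha$, we get $\Delta_{I}(t)\ll_{B}N^{1-\eta}$ for some $\eta=\eta(B)>0$. Put $H=\lceil2^{\sqrt{j}}\rceil$. If $B_{j}$ tends to infinity slowly enough, then for large $j$
\begin{equation}\label{eq:6.2}
|\Delta_{I}(t)|\leq NH^{-3}\qquad(|t|\leq NM_{j})\,.
\end{equation}

By periodicity we may assume that $0\leq t<M_{j}$ in \eqref{eq:6.1}. Then $e(tg_{j})=e(tg)\,\phi(M_{j}g)$, where $\phi(y)=e(-t\{y\}/M_{j})$. Approximate $\phi$ by a function constant on each of $H$ equal arcs, and enclose the indicator of each arc between its Selberg polynomials of degree $H^{2}$ (see \cite{Va}). This gives trigonometric polynomials $\phi_{1},\phi_{2}$ of degree at most $H^{2}$, with bounded coefficients, such that $|\phi-\phi_{1}|\leq\phi_{2}$ and $\int_{\T}\phi_{2}\ll1/H$. We apply \eqref{eq:6.2} at the frequencies $t+hM_{j}$ and $hM_{j}$, $|h|\leq H^{2}$. The left side of \eqref{eq:6.1} is then
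\begin{equation*}
\ll NH^{-1}+\int_{N}^{2N}\phi_{2}\big(M_{j}g(x)\big)\,dx\ll NH^{-1}\,,
\end{equation*}
where the last step is the substitution $y=M_{j}g(x)$.
\end{proof}

\section{Proof of the main results: Theorems \ref{T1}, \ref{T2} \& \ref{T3}}
\begin{proof}[Proof of Theorem \ref{T2}]
Let $a\in\cL\setminus\cR$. By Lemma \ref{L5} and Proposition \ref{P3}, the sequence $(a(n))$ is separated. Lemma \ref{L3}(II) gives $\Theta(\lambda)=\infty$ for all $\lambda<1$, and Proposition \ref{P1}(II) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $a=\sum c_{i}x^{i}$, then $T^{a(n)}=\prod(T^{c_{i}})^{n^{i}}$. The polynomial ergodic theorem for commuting transformations \cite{Bo,MT} states that such averages converge almost everywhere for $f\in L^{p}$, $p>1$. If $a$ is not a polynomial, then $\sup_{\lambda}\lambda^{p}\Theta(\lambda)=\infty$. This was shown in the preceding proof when $a\notin\cR$, and it is Proposition \ref{P4} when $a\in\cR$. Proposition \ref{P1}(I) now gives \eqref{eq:1.1}.
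\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $a(n)=g_{j}(n)$ for $2^{j}\leq n<2^{j+1}$, and interpolate by
\begin{equation*}
a(x)=g(x)+\sum_{n\geq1}\big(a(n)-g(n)\big)\chi(x-n)\,,
\end{equation*}
where $\chi$ is smooth, supported in $(-1/2,1/2)$, and $\chi(0)=1$. Since $B_{j}\to\infty$, the function $a-g$ and each of its derivatives decay faster than any power of $x$. In particular $a(x)=x^{\alpha}+O(1/x)$.

By H\"older's theorem $\Gamma$ satisfies no algebraic differential equation over $\R(x)$, and hence neither does $g$. So for every non-zero real polynomial $P$, the germ $P(x,g,g',\ldots)$ is non-zero. It is a finite sum of terms $x^{\beta}h(1/x)$ with $h$ analytic at $0$, and is thus asymptotic to $cx^{\beta}$ for some $c\neq0$ and $\beta\in\R$. The germ $P(x,a,a',\ldots)$ has the same asymptotic behaviour, so it has no large zeros. Therefore $\R(x,a,a',\ldots)$ is a Hardy field.

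Let $f\in L^{p}$ be non-negative, where we may assume $p<\infty$. Fix $J$, and for $j\geq J$ cut $[2^{j},2^{j+1})$ into $2^{J}$ equal intervals $I$. Put
\begin{equation*}
A_{I}f=\frac{1}{|I|}\sum_{n\in I}f\circ T^{a(n)}\,,\qquad A_{I}'f=\frac{1}{|I|}\int_{I}f\circ T^{g_{j}(x)}\,dx\,.
\end{equation*}
By Proposition \ref{P5}, the spectral theorem and interpolation, $\|A_{I}f-A_{I}'f\|_{p}\ll_{J}2^{-c\sqrt{j}}\|f\|_{p}$ for some $c=c(p)>0$. These bounds are summable over all $I$, so $A_{I}f-A_{I}'f\to0$ almost everywhere as $j\to\infty$.

For large $j$, the operator $A_{I}'$ averages over a probability measure on
\begin{equation*}
\mathcal{F}_{j}=M_{j}^{-1}\Z\cap\big[0,2^{(j+2)\alpha}\big]
\end{equation*}
whose atoms are $O_{J}(1/|\mathcal{F}_{j}|)$. The sets $\mathcal{F}_{j}$ form an increasing F{\o}lner sequence in $\Z[1/2]$, with $|\mathcal{F}_{j}-\mathcal{F}_{j}|\leq2|\mathcal{F}_{j}|$. By Tempelman's maximal theorem \cite{Te}, $f\mapsto\sup_{I}|A_{I}'f|$ is therefore bounded on $L^{p}$. As $g'$ is eventually monotone, the sizes of the atoms are monotone apart from the first and the last. So a translation by a fixed $s\in\Z[1/2]$ changes the measure by $O_{J,s}(2^{-j\alpha})$ in total variation. Hence $A_{I}'(h-h\circ T^{s})\to0$ for bounded $h$. Such coboundaries, together with the $\Z[1/2]$-invariant functions, span a dense subspace of $L^{p}$. It follows that $A_{I}'f$, and with it $A_{I}f$, converges almost everywhere to the conditional expectation $f^{*}$ of $f$ on the $\Z[1/2]$-invariant sets.

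Consequently $A_{N}f\to f^{*}$ almost everywhere as $N$ runs through the last integers of the intervals $I$. The ratio of consecutive such $N$ is at most $1+2^{1-J}$ when they are large. Since $f\geq0$, every limit point of the full sequence $A_{N}f$ lies between $(1+2^{1-J})^{-1}f^{*}$ and $(1+2^{1-J})f^{*}$. Letting $J\to\infty$ proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABJ} M. Akcoglu, A. Bellow, R. L. Jones, V. Losert, K. Reinhold-Larsson and M. Wierdl, \emph{The strong sweeping out property for lacunary sequences, Riemann sums, convolution powers, and related matters}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 207--253.
\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.
\bibitem{BBB} V. Bergelson, M. Boshernitzan and J. Bourgain, \emph{Some results on non-linear recurrence}, J. Anal. Math. \textbf{62} (1994), 29--46.
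\bibitem{BKQW} M. Boshernitzan, G. Kolesnik, A. Quas and M. Wierdl, \emph{Ergodic averaging sequences}, J. Anal. Math. \textbf{95} (2005), 63--103.
\bibitem{BW} M. Boshernitzan and M. Wierdl, \emph{Almost-everywhere convergence and polynomials}, J. Mod. Dyn. \textbf{2} (2008); arXiv:0911.1832.
\bibitem{Bo} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES \textbf{69} (1989), 5--45.
\bibitem{Co} J.-P. Conze, \emph{Convergence des moyennes ergodiques pour des sous-suites}, M\'em. Soc. Math. France \textbf{35} (1973), 7--15.
\bibitem{dJR} A. del Junco and J. Rosenblatt, \emph{Counterexamples in ergodic theory and number theory}, Math. Ann. \textbf{245} (1979), 185--197.
\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.
\bibitem{JW} R. L. Jones and M. Wierdl, \emph{Convergence and divergence of ergodic averages}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 515--535.
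\bibitem{KW} Y. Katznelson and B. Weiss, \emph{Commuting measure-preserving transformations}, Israel J. Math. \textbf{12} (1972), 161--173.
\bibitem{Ki} J. Kirby, \emph{Exponential algebraicity in exponential fields}, Bull. Lond. Math. Soc. \textbf{42} (2010), 879--890.
\bibitem{La} S. Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.
\bibitem{MT} M. Mirek and B. Trojan, \emph{Discrete maximal functions in higher dimensions and applications to ergodic theory}, Amer. J. Math. \textbf{138} (2016), 1495--1532.
\bibitem{Mo} S. Mondal, \emph{Grid method for divergence of averages}, arXiv:2207.09032.
\bibitem{OAI} OpenAI, proof of Schanuel's conjecture with Lean formalization, December 2026, \texttt{github.com/openai/math}, theorem \texttt{OAI.NumberTheory.Transcendence.schanuel}.
\bibitem{Ro1} M. Rosenlicht, \emph{On Liouville's theory of elementary functions}, Pacific J. Math. \textbf{65} (1976), 485--492.
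\bibitem{Ro2} M. Rosenlicht, \emph{Hardy fields}, J. Math. Anal. Appl. \textbf{93} (1983), 297--311.
\bibitem{Te} A. Tempelman, \emph{Ergodic Theorems for Group Actions}, Kluwer, 1992.
\bibitem{Va} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. (N.S.) \textbf{12} (1985), 183--216.
\end{thebibliography}

\end{document}
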